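\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Xmin}{X^{\mathrm{min}}}

\begin{document}
\title[One-forms in Kodaira codimension one]{A short proof of Hao's theorem on holomorphic one-forms in Kodaira codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hao proved that a minimal smooth complex projective variety $X$ with $\kappa(X)=\dim X-1$ carries a holomorphic 1-form without zeros exactly when it maps smoothly onto an elliptic curve, and he described the minimal models when $X$ is not minimal. We give a short proof of both results. It includes a proof of the theorem of Popa and Schnell on which the earlier arguments rest; we obtain that theorem from a cyclic covering, the $\partial\bar\partial$-lemma and Stokes' formula. The product structure then comes from the flow of one vector field. We use no Hodge modules, cohomology jump loci, abundance or flops.
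\end{abstract}

\maketitle

\section{Introduction}

On a smooth complex projective variety of general type, every holomorphic 1-form has a zero. This is due to Hacon and Kov\'acs \cite{HK05} for minimal varieties and to Popa and Schnell \cite{PS14} in general. Hao \cite{Hao} settled the next case, that of Kodaira codimension one, extending work on surfaces \cite{Sch21} and threefolds \cite{HS21}. The purpose of this note is to prove his theorems by elementary means. We work over $\C$.

\begin{theorem}[Hao]\label{thm:A}
Let $X$ be a smooth projective variety with $K_X$ nef and $\kappa(X)=\dim X-1$. Some holomorphic 1-form on $X$ has no zero if and only if there is a smooth morphism from $X$ onto an elliptic curve.
\end{theorem}

This follows by applying the next statement to the Albanese map.

\begin{theorem}[Hao]\label{thm:B}
Let $X$ be as in Theorem \ref{thm:A}. For a morphism $f\colon X\to A$ to an abelian variety, the two conditions below are equivalent.
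\begin{enumerate}
\item For some $\omega\in H^0(A,\Omega^1_A)$, the form $f^*\omega$ has no zero.
\item For some surjective homomorphism $q\colon A\to E$ to an elliptic curve, the morphism $\varphi=q\circ f$ is smooth.
\end{enumerate}
When they hold, one can choose $q$, an integer $d\geq1$, a smooth minimal model $Z$ of general type and a finite \'etale covering $\tau\colon Z\times E\to X$ such that $\varphi(\tau(z,t))=d\cdot t$. In particular, $\varphi\circ\tau$ is an isogeny on every $\{z\}\times E$.
\end{theorem}

When $K_X$ is not nef, the product structure appears on the minimal models.

\begin{theorem}[Hao]\label{thm:C}
Let $X$ be a smooth projective variety with $\kappa(X)=\dim X-1$ that carries a holomorphic 1-form without zeros. Every minimal model $\Xmin$ of $X$ has a finite \'etale covering $X'$ with the following property: each $\Q$-factorialization of $X'$ is the product of a $\Q$-factorial minimal variety of general type and an elliptic curve.
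\end{theorem}

In \cite{Hao} the covering $X'$ is only asserted to be quasi-\'etale. The proof there passes to a good minimal model, modifies its elliptic fibration by a relative minimal model program, analyses the singular fibres, and follows a sequence of flops. Three later proofs also give more general theorems, which we do not treat. Chen, Church and Hao \cite{CCH23} use torsors under abelian schemes, the equivariant minimal model program and flops. Church \cite{Ch24} and Hao, Wang and Zhang \cite{HWZ24} carry out the decomposition of $K$-trivial varieties in families, with relative automorphism schemes and Isom schemes respectively. All four proofs quote \cite[Theorem 2.1]{PS14}. That theorem was proved with Hodge modules (see also \cite{Wei}), and then by Villadsen \cite{Vi21} with Simpson's structure theorem for cohomology jump loci. Pietig's recent extension to K\"ahler manifolds \cite{Pi26} follows Villadsen's route.

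Our proof has three steps. First we prove the Popa--Schnell theorem by integration by parts (Theorem \ref{thm:PS}). The covering construction comes from \cite{PS14}, after Viehweg and Zuo \cite{VZ01}, and \cite{Vi21} is the closest earlier argument. The repeated use of the $\partial\dbar$-lemma is borrowed from Green and Lazarsfeld \cite[\S3]{GL87}. The point which seems to be new is that the vanishing of $H^1$ of one ample line bundle on $A$ is enough to start this iteration. Nothing then has to vary in a family, and so no generic vanishing theory is needed.

Second, we map $X$ to an elliptic curve $E$ as in \cite[\S5]{HS21}, and pull back by multiplication by an integer on $E$. That an isogeny produces a birational product was shown in \cite{CCH23}; here it is a two-line computation with lattices.

Third, we show that a minimal variety birational to a product with $E$ is itself a product (Lemma \ref{lem:split}). This is obtained from flops in \cite{HS21,Hao}; see \cite{Han87,Kol25} for general results on birational group actions. We simply integrate the translation vector field of $E$. Such vector fields are also used by Du, Hao, Li and Wang \cite[\S2]{DHLW26}, to study exceptional sets.

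The first step alone gives the two remaining results of \cite{Hao}.

\begin{corollary}[Hao]\label{cor:D}
Let $X$ be a smooth projective variety with $\kappa(X)=\dim X-1$.
\begin{enumerate}
\item If the Albanese variety of $X$ has no elliptic isogeny factor, then all holomorphic 1-forms on $X$ have zeros.
\item A morphism $f\colon X\to A$ to a simple abelian variety $A\neq0$ is smooth exactly when $f^*\omega$ has no zero for some $\omega\in H^0(A,\Omega_A^1)$. In that case $\dim A=1$.
\end{enumerate}
\end{corollary}

\section{Preliminaries and Technical Tools}

We write $[k]$ for multiplication by $k$ on an abelian variety. The facts we use about abelian varieties can be found in \cite{Mu70}.

\subsection{Iitaka fibration}\label{ss:iitaka}
Let $X$ be smooth and projective with $\kappa(X)=\dim X-1$. For $m$ sufficiently large and divisible, let $S$ be the image of the rational map defined by $|mK_X|$, and let $H$ be the hyperplane class on $S$. Let $\mu\colon W\to X$ be any birational morphism from a smooth projective variety such that the induced map $\psi\colon W\to S$ is a morphism. Then $\mu^*(mK_X)-\psi^*H$ is linearly equivalent to an effective divisor. By Iitaka's theorem \cite[\S2.1.C]{Laz04} and generic smoothness, there is a dense open set $U\subset S$ over which $\psi$ is smooth and its fibres are connected curves of genus one.

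\subsection{Minimal varieties}\label{ss:minimal}
We call a complete normal variety $V$ \emph{minimal} if it has terminal singularities and $K_V$ is nef. A \emph{minimal model} is in addition projective and $\Q$-factorial. A \emph{$\Q$-factorialization} of $V$ is a proper birational morphism from a normal $\Q$-factorial variety to $V$ that contracts no divisor.

If $V$ is minimal, then so are its connected finite \'etale coverings, its $\Q$-factorializations and its product with an elliptic curve. So is the general fibre of a morphism from $V$ onto a smooth curve, provided that it is irreducible: restrict a resolution to the fibre and use adjunction, cf.\ \cite[Lemma 5.17]{KM98}. Since terminal singularities are rational \cite[Theorem 5.22]{KM98}, every rational map from a minimal model to an abelian variety is a morphism \cite[Lemma 8.1]{Ka85}. We also recall a standard lemma, see \cite[Theorem 3.52]{KM98}.

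\begin{lemma}\label{lem:small}
A birational map $V_1\dashrightarrow V_2$ of minimal varieties is an isomorphism in codimension one.
\end{lemma}

\begin{proof}
On a common resolution $a_i\colon \widetilde V\to V_i$ write $K_{\widetilde V}=a_i^*K_{V_i}+R_i$. Here $R_i$ is effective, and its components are exactly the $a_i$-exceptional divisors. The divisor $R_1-R_2$ is $a_1$-nef, and $a_{1*}(R_2-R_1)\geq0$. By the negativity lemma \cite[Lemma 3.39]{KM98}, these two properties imply $R_2\geq R_1$. By symmetry $R_1=R_2$, so $a_1$ and $a_2$ contract the same divisors.
\end{proof}

\subsection{Vector fields}\label{ss:flow}
Let $V$ be a complete normal variety. A vector field that is regular outside a closed subset of codimension at least two extends to a derivation of $\mathcal O_V$, because regular functions extend over such subsets. These derivations form the Lie algebra of the algebraic group $\operatorname{Aut}^0(V)$ \cite[\S3]{MO67}. Hence the vector field has a flow, which is a holomorphic action $\C\times V\to V$.

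\subsection{The theorem of Popa and Schnell}
We use the $\partial\dbar$-lemma in the following form \cite[Proposition 6.17]{Vo02}: on a compact K\"ahler manifold, a $(p,q)$-form that is $\partial$-exact and $\dbar$-closed equals $\dbar\partial c$ for some $(p-1,q-1)$-form $c$.

\begin{theorem}[{\cite[Theorem 2.1]{PS14}}]\label{thm:PS}
Let $f\colon X\to A$ be a morphism from a smooth projective variety of dimension $n\geq1$ to an abelian variety. Suppose that $\mathcal O_X(mK_X)\otimes f^*L^{-1}$ has a nonzero section, where $m\geq1$ and $L$ is an ample line bundle on $A$. Then $f^*\omega$ has a zero for every $\omega\in H^0(A,\Omega^1_A)$.
\end{theorem}

\begin{proof}
Suppose that $f^*\omega$ has no zero. We construct a nonzero holomorphic $n$-form $\alpha$ on a covering of $X$ and show that $\int\alpha\wedge\bar\alpha=0$.

\smallskip
\noindent\emph{Step 1. The form $\alpha$.}
The bundle $[2m]^*L$ is algebraically equivalent to $L^{4m^2}$, and $\operatorname{Pic}^0(A)$ is divisible. So $[2m]^*L\simeq M^m$, where $M$ is the square of an ample line bundle. In particular, $M$ is globally generated and $H^1(A,M)=0$. Replace $X$ by a connected component of its \'etale covering $X\times_{A,[2m]}A$, and $f$ by the second projection. Since $[2m]^*\omega=2m\omega$, the form $\eta=f^*\omega$ still has no zero. Moreover, the $m$-th power of
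\[
B=\Omega_X^n\otimes f^*M^{-1}
\]
now has a nonzero section. Its $m$-th roots form a finite covering of $X$ inside the total space of $B$. Resolving an irreducible component, we get a smooth projective variety $Y$, a generically finite surjection $g\colon Y\to X$ and a nonzero section $b\in H^0(Y,g^*B)$. Put $\theta=g^*\eta$, a closed holomorphic 1-form. The map
\[
u\longmapsto \widetilde u=b\cdot g^*u
\]
sends $C^\infty$ forms on $X$ with values in $B^{-1}$ to ordinary $C^\infty$ forms on $Y$. It preserves types, commutes with $\dbar$, and takes $\eta\wedge u$ to $\theta\wedge\widetilde u$.

Choose $s\in H^0(A,M)$ with $f^*s\neq0$. Since $f^*M=\Omega^n_X\otimes B^{-1}$, the section $\sigma_0=f^*s$ is a holomorphic $n$-form with values in $B^{-1}$. Then $\alpha=\widetilde\sigma_0$ is a nonzero holomorphic $n$-form on $Y$. As $H^1(A,M)=0$, we have $\bar\omega\otimes s=\dbar s'$ for a $C^\infty$ section $s'$ of $M$. Viewing $f^*s'$ as an $(n,0)$-form with values in $B^{-1}$, we get $\bar\eta\wedge\sigma_0=\dbar(f^*s')$. So $\bar\theta\wedge\alpha$ is $\dbar$-exact, and by conjugation
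\begin{equation}\label{eq:start}
\theta\wedge\bar\alpha\ \text{ is $\partial$-exact.}
\end{equation}

\noindent\emph{Step 2. Division by $\eta$ on $X$.}
Since $\eta$ has no zero, there is a $C^\infty$ vector field $\xi$ of type $(1,0)$ with $\eta(\xi)=1$. Contraction with $\xi$ shows that $\eta\wedge\sigma=0$ implies $\sigma=\eta\wedge\iota_\xi\sigma$. Starting from $\sigma_0$, define $u_j=\iota_\xi\sigma_j$ and $\sigma_{j+1}=\dbar u_j$. Each $\sigma_j$ is $\dbar$-closed of type $(n-j,j)$. We have $\eta\wedge\sigma_0=0$ for reasons of type. If $\eta\wedge\sigma_j=0$, then $\sigma_j=\eta\wedge u_j$, and so $\eta\wedge\sigma_{j+1}=-\dbar\sigma_j=0$. By induction, $\sigma_j=\eta\wedge u_j$ for all $j$. Finally $u_n=0$, because $\sigma_n$ has type $(0,n)$. On $Y$ this gives
\begin{equation}\label{eq:u}
\widetilde\sigma_j=\theta\wedge\widetilde u_j,\qquad
\dbar\widetilde u_j=\widetilde\sigma_{j+1},\qquad
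\widetilde\sigma_n=0.
\end{equation}

\noindent\emph{Step 3. The $\partial\dbar$-lemma on $Y$.}
We construct forms $\beta_0=\bar\alpha,\beta_1,\dots,\beta_n$ on $Y$, with $\beta_j$ of type $(j,n-j)$, such that $\theta\wedge\beta_j$ is $\partial$-exact and $\dbar$-closed, and
\begin{equation}\label{eq:beta}
\theta\wedge\beta_j=\dbar\beta_{j+1}\qquad(0\leq j<n).
\end{equation}
The form $\theta\wedge\beta_0$ is $\partial$-exact by \eqref{eq:start}, and it is $\dbar$-closed because it has type $(1,n)$. Given $\beta_j$, write $\theta\wedge\beta_j=\dbar\partial c$ and put $\beta_{j+1}=\partial c$. Then \eqref{eq:beta} holds, and the induction continues because
\[
\theta\wedge\beta_{j+1}=-\partial(\theta\wedge c),\qquad
\dbar(\theta\wedge\beta_{j+1})=-\theta\wedge\theta\wedge\beta_j=0.
\]

\noindent\emph{Step 4. Integration by parts.}
For $0\leq j<n$ the form $\widetilde u_j\wedge\beta_{j+1}$ has type $(n,n-1)$. So \eqref{eq:u}, \eqref{eq:beta} and Stokes' formula give
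\[
\int_Y\widetilde\sigma_j\wedge\beta_j
=(-1)^{n-1}\int_Y\widetilde u_j\wedge\dbar\beta_{j+1}
=-\int_Y\widetilde\sigma_{j+1}\wedge\beta_{j+1}.
\]
Hence $\int_Y\alpha\wedge\bar\alpha=(-1)^n\int_Y\widetilde\sigma_n\wedge\beta_n=0$. This is impossible for a nonzero holomorphic $n$-form.
\end{proof}

\section{Proof of Main Theorems}

\begin{lemma}\label{lem:elliptic}
Let $X$ be a smooth projective variety with $\kappa(X)=\dim X-1$, and let $f\colon X\to A$ be a morphism to an abelian variety such that $f^*\omega$ has no zero for some $\omega\in H^0(A,\Omega^1_A)$. With the notation of \S\ref{ss:iitaka}, there is a surjective homomorphism $q\colon A\to E$ to an elliptic curve such that $q\circ f\circ\mu$ has the same degree $d\geq1$ on all fibres of $\psi$ over $U$.
\end{lemma}

\begin{proof}
Let $F$ be a fibre over $U$, and suppose that $f\circ\mu$ contracts it. Choose an effective ample divisor $\Theta$ on $A$ not containing $f(X)$, and put $D=\mu^*f^*\Theta$. Then $D\cdot F=0$, so $D$ does not dominate $S$. Take a hypersurface section of $S$ containing $\psi(D)$. The pull-back of a large multiple of it contains $D$, so $k\psi^*H-D$ is linearly equivalent to an effective divisor for some $k\geq 1$. The same then holds for $\mu^*(kmK_X-f^*\Theta)$, and hence for $kmK_X-f^*\Theta$. This contradicts Theorem \ref{thm:PS}.

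Thus the genus one curve $F$ maps onto a translate of an elliptic curve $C\subset A$. By Poincar\'e reducibility, some homomorphism $q\colon A\to E$ restricts to an isogeny $C\to E$. The degree of $q\circ f\circ\mu$ is positive on $F$, and it is constant in the smooth family of fibres over $U$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $V$ be a minimal variety and $p\colon V\to E$ a morphism to an elliptic curve. Suppose that $(r,p)\colon V\dashrightarrow T\times E$ is birational for some rational map $r$ to a variety $T$. Then $V\simeq Z\times E$, where $Z$ is minimal and $p$ corresponds to the second projection.
\end{lemma}

\begin{proof}
Let $Z$ be a general fibre of $p$. After composing $p$ with a translation, we may assume that $Z=p^{-1}(0)$. A fixed dense open set on which $(r,p)$ is an open embedding meets every component of a general fibre. So $Z$ is irreducible and birational to $T$, and we may take $T=Z$. By \S\ref{ss:minimal}, $Z$ and $Z\times E$ are minimal. By Lemma \ref{lem:small}, $(r,p)$ is an isomorphism in codimension one.

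Write $E=\C/\Lambda$, with coordinate $t$ on $\C$. By \S\ref{ss:flow}, the vector field $\partial/\partial t$ on $Z\times E$ induces a vector field $v$ on all of $V$, with a flow $(\Phi_t)_{t\in\C}$. The field $v$ annihilates the rational functions pulled back by $r$, and $(p^*\mathrm dt)(v)=1$. Therefore
\[
r\circ\Phi_t=r,\qquad p\circ\Phi_t=p+t.
\]
Since $(r,p)$ is birational, $\Phi_t$ is the identity for $t\in\Lambda$. So the flow is an action of $E$, and the holomorphic maps
\begin{align*}
Z\times E&\longrightarrow V,& (z,t)&\longmapsto\Phi_t(z),\\
V&\longrightarrow Z\times E,& x&\longmapsto\bigl(\Phi_{-p(x)}(x),\,p(x)\bigr)
\end{align*}
are inverse to each other. They are algebraic by GAGA.
\end{proof}

Theorems \ref{thm:B} and \ref{thm:C} both follow from the next statement.

\begin{theorem}\label{thm:main}
Let $f\colon X\to A$ be as in Lemma \ref{lem:elliptic}. Let $\Xmin$ be a minimal model of $X$, with induced morphism $f^{\mathrm{min}}\colon\Xmin\to A$. There are a surjective homomorphism $q\colon A\to E$ to an elliptic curve, an integer $d\geq1$, a projective minimal variety $Z$ of general type and a finite \'etale covering $\tau\colon Z\times E\to\Xmin$ such that
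\[
q\circ f^{\mathrm{min}}\circ\tau=[d]\circ\mathrm{pr}_2.
\]
\end{theorem}

\begin{proof}
Choose $W$ in \S\ref{ss:iitaka} so that it also dominates $\Xmin$, and take $q\colon A\to E=\C/\Lambda$ and $d$ from Lemma \ref{lem:elliptic}. Let $X'$ be a connected component of $\Xmin\times_{E,[d]}E$, with projections $\tau\colon X'\to\Xmin$ and $p\colon X'\to E$. Then $\tau$ is finite \'etale, $X'$ is projective and minimal, and $q\circ f^{\mathrm{min}}\circ\tau=[d]\circ p$. Let $W'$ be the component of $W\times_{E,[d]}E$ that maps birationally onto $X'$, and let $r\colon W'\to T$ be the morphism with connected fibres in the Stein factorization of $W'\to S$.

A general fibre of $r$ is a connected component of $F\times_{E,[d]}E$, where $F$ is a fibre of $\psi$ over $U$. For a suitable origin on $F$, the map $F\to E$ is the projection $\C/\Lambda'\to\C/\Lambda$, where $\Lambda'\subset\Lambda$ has index $d$. Since $d\Lambda\subset\Lambda'$, the curve $F\times_{E,[d]}E$ is the disjoint union of the graphs of the maps
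\[
E\longrightarrow F,\qquad t\longmapsto d\cdot t+\lambda\qquad(\lambda\in\Lambda/\Lambda').
\]
Thus a general fibre of $r$ projects isomorphically onto $E$. It follows that $(r,p)\colon X'\dashrightarrow T\times E$ is birational. By Lemma \ref{lem:split}, $X'\simeq Z\times E$ with $Z$ minimal and $p=\mathrm{pr}_2$. Finally, $\kappa(Z)=\kappa(X')\geq\kappa(X)=\dim Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Apply Theorem \ref{thm:main} to the Albanese map and put $X'=Z\times E$. A $\Q$-factorialization $X''$ of $X'$ is minimal and maps birationally onto $Z\times E$. So Lemma \ref{lem:split} gives $X''\simeq Z''\times E$ with $Z''$ minimal, and $\kappa(Z'')=\kappa(Z)=\dim Z''$. If $D$ is a Weil divisor on $Z''$, then $D\times E$ is $\Q$-Cartier, and hence so is its restriction $D$ to $Z''\times\{0\}$. Thus $Z''$ is $\Q$-factorial.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:B} and \ref{thm:A}]
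A smooth morphism to an elliptic curve pulls a nonzero holomorphic 1-form back to a form without zeros. This proves $(2)\Rightarrow(1)$ and one direction of Theorem \ref{thm:A}. If (1) holds, apply Theorem \ref{thm:main} with $\Xmin=X$. Since $\tau$ is \'etale, $Z$ is smooth. Since $\varphi\circ\tau=[d]\circ\mathrm{pr}_2$ is smooth and $\tau$ is \'etale and surjective, $\varphi$ is smooth. This proves Theorem \ref{thm:B}. The other direction of Theorem \ref{thm:A} follows, because every holomorphic 1-form on $X$ comes from the Albanese variety.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
If $f^*\omega$ has no zero, then $A$ has an elliptic quotient by Lemma \ref{lem:elliptic}. For the Albanese map this gives (1). If $A$ is simple, it gives $\dim A=1$, and then the absence of zeros of $f^*\omega$ says that $f$ is a submersion. Conversely, if $f$ is smooth, then $f^*\omega$ has no zero for any $\omega\neq0$.
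\end{proof}

\end{document}
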